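# Inversion of the linearized Korteweg–de Vries equation, uniformly in the number of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator of the Korteweg–de Vries equation linearized at an $n$-soliton solution is shown to grow at most like $t\log^2t$, both in Sobolev spaces and in spaces of functions analytic in a strip. The constant depends on the solution only through an upper bound for the soliton speeds. The power of $t$ is optimal. The linearized equation is then inverted on exponentially decaying terms with no orthogonality conditions. The estimates extend to soliton gases and control small nonlinear perturbations for polynomially long times.

## 1 Introduction

The Korteweg–de Vries equation
$$u_t+u_{xxx}-6uu_x=0\tag{1.1}$$
was derived to account for a single solitary wave, but it carries any number of them [7]. For $0<\omega_1<\dots<\omega_n$ and real phases $x_j$ it has the $n$-soliton solution
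$$u=-2\partial_x^2\log\det\Big(\delta_{jl}+\frac{e^{-\theta_j-\theta_l}}{\omega_j+\omega_l}\Big),\qquad\theta_j=\omega_j(x-x_j-4\omega_j^2t).\tag{1.2}$$
Much recent work concerns large $n$, where these solutions describe a soliton gas [6, 19]. A perturbation theory for them starts from the linearized equation
$$v_t+v_{xxx}-6(uv)_x=f.\tag{1.3}$$
We write $T_{t,s}$ for its propagator.

Sachs [20] expanded $T_{t,s}$ in squared eigenfunctions. Hărăguş-Courcelle and Sattinger [9] used his expansion to invert (1.3) in a class $\mathcal W$ of travelling waves with an exponentially decaying remainder. They work in the strip $|\Im x|<\pi/2\Omega$, where $\Omega=\max\{2\sum_{j<n}\omega_j,\omega_n\}$, and impose $2n$ orthogonality conditions on the remainder at every time.

Linear stability in exponentially weighted norms was proved by Pego and Weinstein [17] for one soliton and by Mizumachi [15] for $n$ solitons. Nonlinear stability was proved by Maddocks and Sachs [12], by Martel, Merle and Tsai [14], and by Killip and Vişan [11], whose result is uniform in the phases. The cnoidal wave has been treated by Rodrigues [18] and by Bukieda and de Rijk [3].

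In the multi-soliton results just cited, the number of solitons and their speeds are fixed first. Sachs' expansion, for instance, contains the factors $\prod_{l\ne j}\big((\omega_j+\omega_l)/(\omega_j-\omega_l)\big)^2$, which blow up when speeds merge or $n$ grows. The only estimate we know that is uniform in $n$ is the exponential one given by Gronwall's inequality. One may therefore ask whether a long succession of collisions can amplify a perturbation exponentially.

We show that it cannot. Let $\mathcal A_\alpha^m$ be the space of functions holomorphic in $|\Im x|<\alpha$ with
$$\|\phi\|_{\alpha,m}=\sup_{|\eta|<\alpha}\|\phi(\cdot+i\eta)\|_{H^m}<\infty,$$
and let $\mathcal A_0^m=H^m(\mathbb R)$. Our main result is that, if $\omega_n\le\kappa$ and $0\le\alpha<\pi/2\kappa$, then
$$\|T_{t,s}\phi\|_{\alpha,m}\le C(\kappa,\alpha,m)\,(1+|t-s|)\log^2(2+|t-s|)\,\|\phi\|_{\alpha,m}\tag{1.4}$$
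for all $\phi$. The constant is independent of $n$, of the phases, and of the gaps between the speeds. A single soliton already produces linear growth and has poles on $|\Im x|=\pi/2\kappa$. We do not know whether the logarithms can be removed.

In §§2 and 3 we obtain bounds on $u$ and on the wave functions which do not involve $n$. In §4 we write the propagator as a contour integral, leaving the residues unevaluated. The main step is in §5. Near any point of the spectral plane, at least one of two Green's functions with unequal times, suitably regularized, is controlled on a disc of radius comparable to $1/|t-s|$. In §6 we patch these discs together and prove (1.4). In §7 we invert (1.3) and find necessary and sufficient conditions for solvability in $\mathcal W$. Soliton gases and nonlinear perturbations are discussed in §8.

## 2 Bounds on the $n$-soliton solution

By scaling we take $\kappa=1$ until the statement of Theorem 6.4. Fix $\alpha_0<\pi/2$ and let $0\le\alpha\le\alpha_0$. Constants $C$ may depend on $\alpha_0$ and on the number of derivatives taken. They never depend on $n,\omega_j,x_j,t$ or $s$.

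Let $L(t)=-\partial_x^2+u(\cdot,t)$. Let $\mathbf C$ be the matrix with entries $e^{-\theta_j-\theta_l}/(\omega_j+\omega_l)$, which is positive definite for real $x$, and put $\mathbf e=(e^{-\theta_j})$. By [7], the normalized eigenfunctions $\boldsymbol\psi=(\psi_j)$ of $L(t)$, with eigenvalues $-\omega_j^2$, satisfy
$$(I+\mathbf C)\boldsymbol\psi=\mathbf e,\qquad u=-4\sum_j\omega_j\psi_j^2.\tag{2.1}$$
For real $x$ one has $-2\le u\le0$; see Lemma 3.1. Uniform bounds in the strip $|\Im x|<1$ are known [13]. The next lemma is a quantitative form of the positivity argument in [9, Theorem 2.3].

**Lemma 2.1.** *The solution $u$ is holomorphic in $|\Im x|<\pi/2$, and for real $x$*
$$|u(x+i\eta,t)|\le\big(1+2|\eta|/\cos\eta\big)^2|u(x,t)|.$$

*Proof:* Let $U=\operatorname{diag}(e^{-i\omega_j\eta})$. Passing from $x$ to $x+i\eta$ replaces $\mathbf C,\mathbf e$ by $U\mathbf CU,U\mathbf e$. Since $|2\omega_j-1|\le1$,
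$$\Re\big(e^{-i\eta}\langle(U^{-2}+\mathbf C)d,d\rangle\big)\ge\cos\eta\,|d|^2,\qquad d\in\mathbb C^n.$$
Hence the determinant in (1.2) does not vanish, and (2.1) persists in the strip. The vector $d=U\boldsymbol\psi(x+i\eta)-\boldsymbol\psi(x)$ solves $(U^{-2}+\mathbf C)d=(I-U^{-2})\boldsymbol\psi(x)$, so
$$\cos\eta\,|d|\le2|\eta|\Big(\sum\omega_j^2\psi_j(x)^2\Big)^{1/2}\le|\eta|\,|u(x)|^{1/2}.$$
Finally, (2.1) gives $|u(x+i\eta)|^{1/2}\le|u(x)|^{1/2}+2|d|$. ∎

Thus all $x$-derivatives of $u$ are uniformly bounded in $|\Im x|\le\alpha_0$. The energy method then defines $T_{t,s}$ on every $H^m$, and by duality solutions of (1.3) are unique in $L^\infty_{\rm loc}(\mathbb R;L^2)$.

**Lemma 2.2.** *Let $L(t)F=zF$ with $|z|\le36$. If $x$ is real, $|\eta|\le\alpha_0$, and $J\subset[x-3,x+3]$ is an interval of length one, then*
$$|F^{(j)}(x+i\eta)|\le C\big(|F(x)|+|F'(x)|\big)\le C'\|F\|_{L^2(J)}.$$

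*Proof:* The first inequality follows from Gronwall's inequality in a slightly wider strip and Cauchy's estimate. For the second, $\|F''\|_{L^2(J)}\le38\|F\|_{L^2(J)}$. Sobolev's inequality therefore bounds $F$ and $F'$ on $J$, and Gronwall's inequality carries the bound to $x$. ∎

## 3 Wave functions

We recall some classical facts [4, 7], [9, §3]. The wave function
$$\psi(x,t,k)=e^{i(kx+4k^3t)}r(x,t,k),\qquad r=1-\sum_j\frac{e^{-\theta_j}\psi_j}{\omega_j-ik},\tag{3.1}$$
satisfies
$$L\psi=z\psi,\qquad\psi_t=(4z+2u)\psi_x-u_x\psi,\qquad z=k^2,\tag{3.2}$$
and $\psi(-k)\psi_x(k)-\psi_x(-k)\psi(k)=2ik$. The function $\partial_x(\psi^2)$ solves (1.3) with $f=0$. The functions $(2\pi)^{-1/2}\psi(\cdot,t,k)$, $k\in\mathbb R$, together with the $\psi_j$, form a complete orthonormal system of generalized eigenfunctions of $L(t)$.

The following representation is due to Marchenko [13].

**Lemma 3.1.** *For real $x,t$ the function $h=\psi_x/\psi$ has the form*
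$$h=ik+\sum_l\frac{\sigma_l}{\lambda_l-ik},\qquad\sigma_l>0,\quad-1\le\lambda_l\le1,\quad\sum_l\sigma_l=-\frac u2\le1.$$

*Proof:* The function $h$ is rational in $\zeta=ik$ and real for real $\zeta$, and $h-\zeta\to0$ at infinity. Integrate $\Im(\psi_x\bar\psi)_x=-\Im z\,|\psi|^2$ over the half-line on which $\psi$ decays. This gives $\Im h\ge0$ for $\Im\zeta>0$, so $h$ has the stated form with $\sigma_l>0$ and $\lambda_l$ real.

A pole with $|\lambda_l|>1$ would give a half-line Dirichlet eigenvalue below $-1$, which is impossible since $L\ge-1$. For $\beta>1$ the diagonal Green's function at $z=-\beta^2$ is positive, and its reciprocal is
$$h(-i\beta)-h(i\beta)=2\beta\Big(1-\sum\frac{\sigma_l}{\beta^2-\lambda_l^2}\Big).$$
Letting $\beta\downarrow1$ gives $\sum\sigma_l\le1$. Letting $k\to\infty$ in $h_x+h^2=u-k^2$ gives $u=-2\sum\sigma_l$. ∎

Put
$$q=\frac{h(k)-h(-k)}{2i}=k\Big(1+\sum_l\frac{\sigma_l}{k^2+\lambda_l^2}\Big),\qquad\text{so that}\quad\psi(k)\psi(-k)=\frac kq.\tag{3.3}$$
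Since $\Im\frac{k}{k^2+\lambda^2}=-\frac{|k|^2-\lambda^2}{|k^2+\lambda^2|^2}\Im k$, we have, for $|k|\ge3$,
$$|h-ik|\le\tfrac12,\qquad|q/k-1|\le\tfrac18,\qquad|\Im q-\Im k|\le\tfrac12|\Im k|.\tag{3.4}$$

Now fix $t$ and $s$. For $z=k^2$ with $\Im k>0$ define
$$G_\pm(x,y,z)=\frac i{2k}\psi(x,t,\pm k)\,\psi(y,s,\mp k),\qquad M=G_+-G_-.$$
When $t=s$, the kernel of $(L-z)^{-1}$ is $G_+$ for $x\ge y$ and $G_-$ for $x\le y$. Its diagonal is $i/2q$. We denote this diagonal by $g$ at $(x,t)$ and by $\tilde g$ at $(y,s)$. Then $G_+G_-=g\tilde g$, so
$$G_+^2+G_-^2=M^2+2g\tilde g.\tag{3.5}$$

We use the notation
$$\ell=C_0(1+|t-s|),\qquad\varepsilon=1/\ell,\qquad\mathcal DF(x,y)=(\partial_x^j\partial_y^{j'}F)(x+i\eta,y+i\eta').$$
Here $C_0\ge16$ is a large absolute constant, $x$ and $y$ are real, and $|\eta|,|\eta'|\le\alpha_0$.

**Lemma 3.2.**

(a) *$M$ is entire in $z$, and $|M|\le e^{C\ell}$ for $|z|\le36$, $|x-y|\le\ell+2$.*

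(b) *$g\tilde g$ extends holomorphically to $|z|>9$, where it equals $-1/(4z)+O(z^{-2})$.*

(c) *For $16\le|z|\le25$ we have $|\mathcal D(g\tilde g)|\le C$, and*
$$|\mathcal D(G_\pm^2)|\le Ce^{-\Im k\,|x-y|/2}\quad\text{if }\pm(x-y)\ge\ell.$$

*Proof:* As a function of $(x,t)$, $M$ solves (3.2) with $M=0$ and $M_x=-1$ at $(y,s)$. This is a linear system for $(M,M_x)$ whose coefficients are polynomials in $z,u,u_x,u_{xx}$. That proves (a). Part (b) follows from (3.3) and (3.4).

For (c), (3.2) gives
$$G_+/G_-=\exp\Big(2i\int_{(y,s)}^{(x,t)}q\,\big(dx+(4z+2u)\,dt\big)\Big).$$
On the annulus, $\Im q\ge\frac12\Im k$ and $|\Im((4z+2u)q)|\le C\Im k$. Since $G_\pm^2=g\tilde g\,(G_+/G_-)^{\pm1}$, the bounds without $\mathcal D$ follow once $C_0$ is large. Since $h$ is bounded on the annulus, Lemma 2.2 gives them with $\mathcal D$. ∎

Let $\rho_y$ be the spectral measure of $L(s)$ at $y$, so that $\tilde g=\int(\lambda-z)^{-1}d\rho_y(\lambda)$. It is supported in $[-1,\infty)$, and by (3.4)
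$$\int\frac{d\rho_y}{\lambda+9}\le1,\qquad\int\frac{d\rho_y}{|\lambda-z|^2}=\frac{\Im\tilde g}{\Im z}\le\frac C{|\Im z|}\quad(|z|\ge9).\tag{3.6}$$
The next lemma removes the common singularities of $G_+$ and $G_-$.

**Lemma 3.3.** *There are functions $E_\pm(x,y,z)$, holomorphic in $|z|<36$, and a function $G_0$, such that $G_\pm=G_0+E_\pm$ and*
$$\int_{\mathbb R}|G_0(x,y,z)|^2dx=\int\frac{d\rho_y(\lambda)}{|\lambda-z|^2},\qquad z\notin\mathbb R.\tag{3.7}$$
*Moreover $|E_\pm|\le e^{C\ell}$ for $|z|\le30$, $|x-y|\le\ell+2$.*

*Proof:* Let $\Gamma_R$ be the real axis, oriented to the right, with $[-R,R]$ replaced by the upper semicircle. Define
$$E_+=-\frac1{2\pi}\int_{\Gamma_6}\frac{\psi(x,t,p)\psi(y,s,-p)}{p^2-z}\,dp,\qquad E_-=E_+-M.$$
For real $p$ the numerator has modulus at most one, by (3.3). On the semicircle it equals
$$\frac p{q(y,s,p)}\exp\int_{(y,s)}^{(x,t)}\big(h\,dx+((4p^2+2u)h-u_x)\,dt\big),$$
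which is bounded by $e^{C\ell}$. This proves the holomorphy and the bound.

Now move the contour down to the real axis. The pole $p=k$ contributes $G_+$. By (2.1) and (3.1), the numerator has residue $i\psi_j(x,t)\psi_j(y,s)$ at $p=i\omega_j$. Therefore
$$G_0:=G_+-E_+=\frac1{2\pi}\int_{\mathbb R}\frac{\psi(x,t,p)\psi(y,s,-p)}{p^2-z}\,dp+\sum_j\frac{\psi_j(x,t)\psi_j(y,s)}{-\omega_j^2-z}.$$
Parseval's identity for $L(t)$ gives (3.7). ∎

## 4 Propagator of the linearized KdV equation

Write $\Psi=\psi^2$. For $\phi\in C_c^\infty(\mathbb R)$ set
$$\Phi(k)=\int\Psi(y,s,-k)\phi(y)\,dy,\qquad w(x,t)=\frac i{2\pi}\int_{\Gamma_4}\Psi(x,t,k)\Phi(k)\frac{dk}k.$$
This is a form of Sachs' expansion [20], [9, §4] in which the residues have not been taken.

**Lemma 4.1.** *The function $v=-w_x$ solves (1.3) with $f=0$, and $v(\cdot,s)=\phi$.*

*Proof:* Since $\Phi$ decreases rapidly on the real axis, we may differentiate under the integral. So $v$ solves the equation.

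Let $t=s$ and truncate the contour at $k=\pm R$. The kernel of the truncated integral is
$$\frac i{2\pi}\int e^{2ik(x-y)}r(x,k)^2r(y,-k)^2\frac{dk}k=\frac1{\pi i}\int G_+^2\,dz,$$
and it may be taken over the upper semicircle $|k|=R$. For $x>y$ it tends to zero as $R\to\infty$, boundedly on compact sets. For $x<y$ the integral over the lower semicircle tends to zero in the same way. By (3.5) and Lemma 3.2, the upper integral exceeds the lower one by
$$-\frac1{\pi i}\oint_{|z|=R^2}(G_+^2+G_-^2)\,dz=-\frac1{\pi i}\oint_{|z|=R^2}2g\tilde g\,dz=1.$$
Thus $w(x,s)=\int_x^\infty\phi$. ∎

We separate high from low frequencies by an almost analytic cutoff, as in [10]. Fix $\chi\in C_c^\infty(\mathbb C)$ with
$$\chi=1\ \text{ for }|z|\le16,\qquad\chi=0\ \text{ for }|z|\ge25,\qquad|\bar\partial\chi|\le C|\Im z|.\tag{4.1}$$
One may take $\chi=\chi_0(|z|)+i\Im z\,\chi_0'(\Re z)\chi_1(\Im z)$ with suitable even cutoffs $\chi_0,\chi_1$. Stokes' formula on $\{|z|>16\}\setminus[16,\infty)$ gives $v=T^h\phi+T^l\phi$, where
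$$T^h\phi=\frac1{2\pi i}\,\partial_x\int_{\mathbb R}(1-\chi(k^2))\Psi(x,t,k)\Phi(k)\frac{dk}k,\tag{4.2}$$
$$T^l\phi=-\int\partial_xK(x,y)\phi(y)\,dy,\qquad K=\frac2\pi\int_{\mathbb C}\bar\partial\chi\;G_+^2\,dA(z).\tag{4.3}$$
By (3.5) and Lemma 3.2 we also have
$$K=1-\frac2\pi\int_{\mathbb C}\bar\partial\chi\;G_-^2\,dA(z).\tag{4.4}$$

## 5 A dichotomy for the Green's functions

We need Tsuji's inequality [21, Theorems III.67 and III.68]. Let $V$ be continuous and subharmonic in $|z-z_0|\le1$, with $0\le V\le\Lambda$. Let $\theta^*(r)$ be the angular measure of $\{V>0\}$ on the circle $|z-z_0|=r$, with $\theta^*(r)=\infty$ if $V>0$ on the whole circle. Then, with an absolute constant,
$$\max_{|z-z_0|\le\varepsilon}V\le C\Lambda\exp\Big(-\pi\int_{2\varepsilon}^{1/2}\frac{dr}{r\theta^*(r)}\Big).\tag{5.1}$$
The following consequence is the mechanism behind the Denjoy–Carleman–Ahlfors theorem and the monotonicity formula of [1].

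**Lemma 5.1.** *Let $V_+,V_-$ be two such functions. Let $\vartheta(r)$ be the angular measure of the part of $|z-z_0|=r$ on which both are positive. Then*
$$\max_{|z-z_0|\le\varepsilon}V_+\cdot\max_{|z-z_0|\le\varepsilon}V_-\le C\varepsilon^2\Lambda^2\exp\Big(\frac4\pi\int_\varepsilon^1\vartheta(r)\frac{dr}r\Big).$$

*Proof:* By (5.1) it suffices to show that $\pi/\theta_+^*+\pi/\theta_-^*\ge2-4\vartheta/\pi$. We may assume $\vartheta<\pi/2$. If one of $\theta_\pm^*$ is infinite, the other equals $\vartheta$, and the sum exceeds $2$. Otherwise $\theta_+^*+\theta_-^*\le2\pi+\vartheta$, and the sum is at least $4\pi/(2\pi+\vartheta)\ge2-\vartheta/\pi$. ∎

Fix $y_0\in\mathbb R$ and put
$$Y=[y_0-1,y_0+1],\qquad I=[y_0-\ell,y_0+\ell],\qquad\rho=\int_Y\rho_y\,dy.$$
For $X\in I$ let $J_+(X)=[X-1,y_0+\ell+1]$ and $J_-(X)=[y_0-\ell-1,X+1]$. Define
$$N_\pm(X,z)=\iint_{J_\pm(X)\times Y}|E_\pm|^2\,dx\,dy,\qquad B(z)=\frac1{|\Im z|+\varepsilon}\Big(1+\int\frac{d\rho(\lambda)}{|\lambda-z|+\varepsilon}\Big).$$
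The function $B$ changes by at most a factor $4$ over a distance $\varepsilon$. For $\lambda\ge-1$ we have $\int_{-25}^{25}(|\lambda-\xi|+\varepsilon)^{-1}d\xi\le C(\lambda+9)^{-1}\log\ell$. Hence, by (3.6),
$$\int_{|z|\le25}B\,dA\le C\log^2\ell.\tag{5.2}$$

**Lemma 5.2.** *For $X\in I$ and nonreal $z$ with $|z|\le30$,*
$$\min_\pm N_\pm(X,z)\le\frac C{|\Im z|}\int\frac{d\rho(\lambda)}{|\lambda-z|}.\tag{5.3}$$

*Proof:* By (3.7), $\|G_0\|^2_{L^2(\mathbb R\times Y)}$ is bounded by the right side of (5.3). It therefore suffices to bound the product of the two norms $\|G_\pm\|_{L^2(J_\pm\times Y)}$ by the same quantity. By Lemma 2.2 this product is at most
$$C\,\frac{\|\psi(t,k)\|_{L^2(X,\infty)}\|\psi(t,-k)\|_{L^2(-\infty,X)}}{2|k|}\cdot\frac{\|\psi(s,k)\|_{L^2(y_0,y_0+1)}\|\psi(s,-k)\|_{L^2(y_0-1,y_0)}}{2|k|}.$$
The first fraction is the norm of the rank one operator $1_{(X,\infty)}(L(t)-z)^{-1}1_{(-\infty,X)}$. It is therefore at most $1/|\Im z|$.

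The second fraction is the norm of $1_{(y_0,y_0+1)}(L(s)-z)^{-1}1_{(y_0-1,y_0)}$. It is at most the squared Hilbert–Schmidt norm of $1_Y|L(s)-z|^{-1/2}$, which equals $\int|\lambda-z|^{-1}d\rho$. ∎

A bound of this type on the smaller of two entire functions also occurs in the proof of de Branges' ordering theorem [2]. Here we combine it with the crude bound $e^{C\ell}$. The result is that a single sign works on a whole disc, even if the disc meets the spectrum.

**Theorem 5.3.** *There is an absolute constant $C_1$ such that, for every $X\in I$ and $|z_0|\le26$, at least one of the two signs satisfies*
$$\max_{|z-z_0|\le\varepsilon}N_\pm(X,z)\le C_1B(z_0).\tag{5.4}$$

*Proof:* Let $\delta=|\Im z_0|+\varepsilon$ and $r=|z-z_0|\le1$. For real $\lambda$,
$$|\lambda-z_0|+\varepsilon\le|\lambda-z|\,\frac{|\Im z|+r+\varepsilon}{|\Im z|}\le|\lambda-z|\,\frac{2(\delta+r)}{|\Im z|}.$$
Lemma 5.2 therefore gives
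$$\min_\pm N_\pm(X,z)\le C_2B(z_0)\frac{\delta(\delta+r)}{|\Im z|^2}.$$
Put $V_\pm=\log^+\big(N_\pm/(16C_2B(z_0))\big)$. These functions are continuous and subharmonic, because $N_\pm$ are squared norms of holomorphic vector-valued functions. By Lemma 3.3 and the bound $B(z_0)\ge1/27$, they are at most $\Lambda=C\ell$.

Both can be positive only where $|\Im z|^2<\delta(\delta+r)/16$. There are three ranges of $r$.

- If $\varepsilon\le r\le\delta/8$, then $|\Im z|\ge3\delta/4$, so $\vartheta(r)=0$.
- If $\delta/8\le r\le\delta$, we use $\vartheta(r)\le2\pi$.
- If $r\ge\delta$, the condition implies $|\Im z|<\sqrt{\delta r}$. This confines $\sin\arg(z-z_0)$ to an interval of length $2\sqrt{\delta/r}$, so $\vartheta(r)\le C(\delta/r)^{1/4}$.

Thus $\int_\varepsilon^1\vartheta\,dr/r\le C$. Since also $\varepsilon\Lambda\le C$, Lemma 5.1 shows that one of $V_\pm$ is bounded by an absolute constant on $|z-z_0|\le\varepsilon$. ∎

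## 6 Estimates on the propagator

We begin with the low frequencies, which contain all the solitons.

**Lemma 6.1.** *If $\mathcal D$ contains at least one derivative, then*
$$\sup_y\int|\mathcal DK|\,dx+\sup_x\int|\mathcal DK|\,dy\le C\ell\log^2\ell.$$

*Proof:* Interchanging $(x,t)$ and $(y,s)$ interchanges $G_+$ and $G_-$, and by (4.4) it replaces $K$ by $1-K$. So it is enough to treat the first term. Fix $y=y_0$.

*The tails.* Use (4.3) for $x>y_0+\ell$ and (4.4) for $x<y_0-\ell$. Lemma 3.2(c) and (4.1) give
$$\int_{\mathbb R\setminus I}|\mathcal DK|\,dx\le C\int\frac{|\bar\partial\chi|}{\Im k}\,dA\le C.$$

*Choice of signs.* Let $z_\nu$ run over the points of $\varepsilon(\mathbb Z+i\mathbb Z)$ with $|z_\nu|\le26$. Let $\Delta_\nu$ be the closed disc of radius $\varepsilon$ about $z_\nu$. These discs have bounded overlap. Choose smooth $\varphi_\nu\ge0$, supported in $\Delta_\nu$, with $|\nabla\varphi_\nu|\le C\ell$ and $\sum\varphi_\nu=1$ near $\{|z|\le25\}$.

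Let $I_\nu^+$ be the set of $X\in I$ for which (5.4) holds at $z_0=z_\nu$ with the plus sign, and let $I_\nu^-=I\setminus I_\nu^+$. Both sets are intervals. By Theorem 5.3, (5.4) holds on $I_\nu^-$ with the minus sign.

For an interval $S$ write $S^*=S+[-1,1]$. The intervals $J_\pm(X)$ are nested, so monotone convergence gives
$$\iint_{(I_\nu^\pm)^*\times Y}|E_\pm|^2\le CB(z),\qquad z\in\Delta_\nu.$$
Each of $F=G_+,G_-,M$ solves the Schrödinger equation both in $x$ and in $y$. Applying Lemma 2.2 in each variable, we obtain
$$\int_S|\mathcal D(F^2)(x,y_0)|\,dx\le C\iint_{S^*\times Y}|F|^2.$$
Since $M=E_+-E_-$, it follows that
$$\int_{I_\nu^+\cap I_{\nu'}^-}|\mathcal D(M^2)|\,dx\le CB(z),\qquad z\in\Delta_\nu\cap\Delta_{\nu'}.\tag{6.1}$$
Since $G_\pm=G_0+E_\pm$, it follows from (3.6) and (3.7) that
$$\int_{I_\nu^\pm}|\mathcal D(G_\pm^2)|\,dx\le C\big(B(z)+|\Im z|^{-1}\big),\qquad z\in\Delta_\nu,\ |z|\ge16.\tag{6.2}$$

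*Patching.* For $x\in I$ set $\Theta(x,z)=\sum_\nu\varphi_\nu(z)1_{I_\nu^-}(x)$. By (3.5),
$$\mathcal D(G_+^2)=H+\Theta\,\mathcal D(M^2),\qquad H=(1-\Theta)\mathcal D(G_+^2)+\Theta\big(2\mathcal D(g\tilde g)-\mathcal D(G_-^2)\big).$$
The function $\mathcal D(M^2)$ is entire in $z$. We may therefore integrate by parts in (4.3), across the spectrum, to get
$$\frac\pi2\,\mathcal DK=\int\bar\partial\chi\;H\,dA-\int\chi\,\bar\partial\Theta\;\mathcal D(M^2)\,dA.\tag{6.3}$$
On the support of $\bar\partial\chi$, (6.2) and Lemma 3.2(c) give
$$\int_I|H|\,dx\le C\big(B(z)+|\Im z|^{-1}+\ell\big).$$
By (4.1) and (5.2), the first term of (6.3) thus has norm at most $C\ell$ in $L^1(I)$.

Since $\sum\bar\partial\varphi_\nu=0$, the derivative $\bar\partial\Theta(x,z)$ vanishes unless $x\in I_\nu^+\cap I_{\nu'}^-$ for some pair with $z\in\Delta_\nu\cap\Delta_{\nu'}$. It is always bounded by $C\ell$. By (6.1) and (5.2), the second term of (6.3) has norm at most
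$$C\ell\int_{|z|\le25}B\,dA\le C\ell\log^2\ell.\qquad∎$$

We turn to the high frequencies and suppress the time variable. Let $\mathcal S$ be the algebra of functions $a(x,k)$, $x\in\mathbb R$, which are holomorphic in $|k|>3$ and have each $x$-derivative bounded there by a constant $C$.

For $|\eta|\le\alpha_0$ the quotients $(\partial_x^jr)(x+i\eta,k)/r(x,k)$ belong to $\mathcal S$. Indeed, they are rational in $k$ and finite at infinity, and by (3.3) they have no poles in $|k|>1$. Lemma 2.2 and (3.4) bound them on $|k|=3$, and the maximum principle bounds them outside. Their $x$-derivatives are polynomials in quotients of the same kind.

By (3.4), $k/h$ and $k/q$ then belong to $\mathcal S$ as well. Consequently
$$(\partial_x^j\Psi)(x+i\eta,k)=k^je^{-2\eta k}a(x,k)\Psi(x,k),\qquad\Psi=k^{-1}a_1\,\partial_x\Psi,\tag{6.4}$$
with $a,a_1\in\mathcal S$.

**Lemma 6.2.** *For $a\in\mathcal S$, the kernel $a(x,k)\Psi(x,k)$ defines an operator of norm at most $C$ from $L^2(|k|\ge4)$ to $L^2(\mathbb R)$.*

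*Proof:* For real $k$ we have $\Psi=(k/q)e^{2iS}$ with $S$ real and $S_x=q$. Expand $ak/q=\sum_{l\ge0}c_l(x)k^{-l}$, where $|c_l|\le C3^l$. Since $\sum(3/4)^l<\infty$, it suffices to treat the kernel $e^{2iS}$.

We use the $TT^*$ argument. Let $0\le\gamma\le1$ be smooth, equal to one for $4\le|k|\le R$, and supported in $7/2\le|k|\le2R$, with $|\gamma^{(j)}|\le C|k|^{-j}$. We must bound, uniformly in $R$, the operator with kernel
$$\int\gamma(k)e^{2i(x-y)\zeta(k)}dk,\qquad\zeta(k)=\frac1{x-y}\int_y^xq(x',k)\,dx'.$$
By (3.3), for real $|k|\ge3$ we have $|\zeta'-1|\le1/4$ and $|\partial_k^j(\zeta-k)|\le C|k|^{-1-j}$, uniformly in $x,y$.

Take $\zeta$ as the variable of integration. The new amplitude $\gamma(k(\zeta))k'(\zeta)$ differs from $\gamma(\zeta)$ by a function which, with its first two derivatives, is $O((1+\zeta^2)^{-1})$. The amplitude $\gamma(\zeta)$ gives a Fourier multiplier of norm $\pi$. The difference gives a kernel bounded by $C(1+|x-y|)^{-2}$. ∎

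**Lemma 6.3.** $\|T^h\phi\|_{\alpha,m}\le C\|\phi\|_{\alpha,m}$.

*Proof:* By (4.2), (6.4) and Lemma 6.2,
$$\|T^h\phi\|_{\alpha,m}\le C\,\big\||k|^me^{2\alpha|k|}\Phi\big\|_{L^2(|k|\ge4)}.$$
By density we may take $\hat\phi\in C_c^\infty$. In the integral defining $\Phi$, move the path to $\Im y=\eta=-\alpha\operatorname{sgn}k$. Apply the first identity in (6.4), and then integrate by parts $m$ times using the second. For each sign of $k$ this gives
$$\Phi(k)=k^{-m}e^{-2\alpha|k|}\sum_{j=0}^m\int a_j(y,-k)\Psi(y,s,-k)\phi^{(j)}(y+i\eta)\,dy,\qquad a_j\in\mathcal S.$$
The transpose of Lemma 6.2 completes the proof. ∎

Lemma 6.1 and Schur's test give $\|T^l\phi\|_{\alpha,m}\le C\ell\log^2\ell\,\|\phi\|_{L^2}$. The solution in Lemma 4.1 therefore lies in $L^\infty_{\rm loc}(\mathbb R;L^2)$. By uniqueness and density, $T_{t,s}=T^h+T^l$ on $L^2$. Undoing the scaling, we have proved

**Theorem 6.4.** *Let $\kappa>0$, let $0\le\alpha_0<\pi/2\kappa$, and let $m\ge0$ be an integer. There is a constant $C=C(\kappa,\alpha_0,m)$ with the following property. For every $n$, every $n$-soliton solution with $\omega_n\le\kappa$, all $\alpha\in[0,\alpha_0]$, all $t,s\in\mathbb R$ and all $\phi\in\mathcal A_\alpha^m$,*
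$$\|T_{t,s}\phi\|_{\alpha,m}\le C(1+|t-s|)\log^2(2+|t-s|)\,\|\phi\|_{\alpha,m}.$$

**Remark 1.** The derivative of $-2\omega^2\operatorname{sech}^2\omega(x-4\omega^2t)$ with respect to $\omega$ solves the homogeneous equation, and its norm grows linearly. So the power of $|t-s|$ cannot be lowered.

**Remark 2.** In [9, Theorem 6.2] a bound independent of time is stated for data satisfying $2n$ orthogonality conditions. Some growth is in fact unavoidable even then. Take $n=1$, $\alpha=0$, and work in the moving frame, where $v_t=-\partial_x\mathcal Lv$ with $\mathcal L=\partial_x^2-4\omega^2-6u$.

One of the two conditions is $\int u\phi=0$. The other pairs $\phi$ with a function having different limits at $\pm\infty$, and so defines a dense subspace of $H^m\cap u^\perp$. The stated bound would thus make the group bounded on $H^m\cap u^\perp$.

This group fixes $u'$. The mean ergodic theorem would then give $w\in H^{-m}$, invariant as a functional on $u^\perp$, with $\langle w,u'\rangle\ne0$. Invariance means that $\mathcal Lw'$ is a multiple of $u$, so $w'=c\,\partial_\omega u+c'u'$. Since $\int\partial_\omega u=-4$, the condition $w\in H^{-m}$ forces $c=0$ and $w=c'u$. But then $\langle w,u'\rangle=0$, a contradiction.

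## 7 Inversion of the linearized KdV equation

As in [9], let $\mathcal R^m_{\alpha,b}$ be the space of functions on $t\ge0$ with
$$\|f\|_{\alpha,b,m}=\sup_{t\ge0}e^{bt}\|f(\cdot,t)\|_{\alpha,m}<\infty.$$

**Theorem 7.1.** *Let $\omega_n\le\kappa$, $0\le\alpha<\pi/2\kappa$ and $b>0$. For every $f\in\mathcal R^m_{\alpha,b}$, equation (1.3) has exactly one solution $v\in\mathcal R^m_{\alpha,b}$, and*
$$\|v\|_{\alpha,b,m}\le C(\kappa,\alpha,m)\,(b^{-1}+b^{-2})\log^2(2+b^{-1})\,\|f\|_{\alpha,b,m}.$$

*Proof:* Put $v(t)=-\int_t^\infty T_{t,s}f(s)\,ds$. Theorem 6.4 gives the estimate with the constant $C\int_0^\infty e^{-b\tau}(1+\tau)\log^2(2+\tau)\,d\tau$, which is of the stated size. A homogeneous solution in $\mathcal R^m_{\alpha,b}$ satisfies $v(t)=T_{t,s}v(s)$, and the right side tends to zero as $s\to\infty$. ∎

Now fix the solution $u$, and let $0\le\alpha<\pi/2\omega_n$ and $0<\mu<2\omega_1$. Put $\xi_j=x-4\omega_j^2t$ and $\mathcal A^m_{\alpha,\mu}=\{F:e^{\pm\mu x}F\in\mathcal A_\alpha^m\}$. The class $\mathcal W$ consists of the functions
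$$f=\sum_{j=1}^nf_j(\xi_j)+R_f,\qquad f_j\in\mathcal A^m_{\alpha,\mu},\quad R_f\in\mathcal R^m_{\alpha,b}.$$
By [9, Theorems 2.1 and 2.3], $u=\sum u_j(\xi_j)+R_u$. Here $u_j$ is a translate of $-2\omega_j^2\operatorname{sech}^2\omega_j\xi$, and $\sup_{x\in\mathbb R}|R_u|$ decays exponentially as $t\to\infty$.

By Lemma 2.1, $R_u$ is bounded uniformly in $t$ on every closed substrip of $|\Im x|<\pi/2\omega_n$. The three lines theorem then shows that $R_u$ and its $x$-derivatives decay exponentially in $t$, uniformly on each such substrip.

**Theorem 7.2.** *There is $b_0=b_0(u,\alpha,\mu)>0$ such that the following holds for $0<b\le b_0$. Given $f\in\mathcal W$, equation (1.3) has a solution in $\mathcal W$ if and only if*
$$\int f_j\,d\xi=\int u_jf_j\,d\xi=0,\qquad j=1,\dots,n.\tag{7.1}$$
*The solutions then form an affine space of dimension $n$.*

*Proof:* Suppose that $v=\sum v_j(\xi_j)+V$ is a solution. Letting $t\to\infty$ in the frame $\xi_j$ gives, in the sense of distributions,
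$$(\mathcal L_jv_j)'=f_j,\qquad\mathcal L_j=\partial^2-4\omega_j^2-6u_j.\tag{7.2}$$
Integrate against $1$ and against $u_j$. Since $\mathcal L_ju_j'=0$, we obtain (7.1).

Conversely, assume (7.1). We solve (7.2) as in [9, Lemma 7.1]. The primitive $F_j=\int_{-\infty}^\xi f_j$ lies in $\mathcal A^{m+1}_{\alpha,\mu}$ and is orthogonal to $u_j'$. The operator $\mathcal L_j:\mathcal A^{m+3}_{\alpha,\mu}\to\mathcal A^{m+1}_{\alpha,\mu}$ is a compact perturbation of the invertible operator $\partial^2-4\omega_j^2$, and its kernel is spanned by $u_j'$. Its range therefore has codimension one, and so equals the annihilator of $u_j'$. Thus $v_j$ exists and is unique up to a multiple of $u_j'$.

For each choice of the $v_j$, the remainder $V$ must solve (1.3) with right side
$$R_f+6\sum_j\partial_x\Big(\Big(R_u+\sum_{l\ne j}u_l(\xi_l)\Big)v_j(\xi_j)\Big).$$
The norm of $u_l(\xi_l)v_j(\xi_j)$ in $\mathcal A_\alpha^{m+1}$ is $O(e^{-4\mu|\omega_l^2-\omega_j^2|t})$. The norm of $R_uv_j$ also decays exponentially. So this right side lies in $\mathcal R^m_{\alpha,b}$ for $b\le b_0$, and Theorem 7.1 gives exactly one $V$. ∎

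In comparison with [9, Theorem 7.3], there are no conditions on the remainder, and the strip extends to the poles of $u_n$.

## 8 Soliton gases and nonlinear perturbations

Let $\mathcal M_\kappa$ be the set of locally uniform limits on $\mathbb R^2$ of multi-soliton solutions with $\omega_n\le\kappa$. This is the class studied by Marchenko [13]. Its members need not decay. It contains, for example, the infinite-soliton solutions of [8] and soliton gases of the kind considered in [5, 19].

**Theorem 8.1.** *Theorems 6.4 and 7.1 hold, with the same constants, for every $u\in\mathcal M_\kappa$.*

*Proof:* By Vitali's theorem $u$ obeys the bounds of §2, so its propagator exists and solutions are unique. Let $u^{(n)}\to u$ and $v^{(n)}(t)=T^{(n)}_{t,s}\phi$. On bounded time intervals the $v^{(n)}$ are bounded in $\mathcal A^m_\alpha$ and equicontinuous in $H^{-3}$. A subsequence therefore converges weakly, for each $t$, to a solution of the limiting equation with data $\phi$. The estimate of Theorem 6.4 passes to the weak limit, and Theorem 7.1 uses nothing else. ∎

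The nonlinear term in (1.1) loses a derivative. This can be paid for by shrinking the strip, following Ovsyannikov [16].

**Theorem 8.2.** *Let $0\le\alpha<\alpha_0<\pi/2\kappa$ and $m\ge1$. There are $c,C>0$, depending only on $\kappa,\alpha,\alpha_0,m$, with the following property. Suppose that $u\in\mathcal M_\kappa$, $\|\phi\|_{\alpha_0,m}=\delta$, $\tau\ge2$, and $\delta\tau^3\log^4\tau\le c$. Then (1.1) has a solution $u+v$ on $|t|\le\tau$ with $v(0)=\phi$ and*
$$\|v(t)\|_{\alpha,m}\le C\delta\,\tau\log^2\tau.$$

*Proof:* Let $P=C\tau\log^2\tau$ bound the propagator for $|t-s|\le\tau$. We seek $v=\sum_{j\ge1}v_j$, where
$$v_1=T_{t,0}\phi,\qquad v_j=3\int_0^tT_{t,s}\,\partial_x\sum_{l=1}^{j-1}v_lv_{j-l}\,ds.$$
We claim that, for $\alpha\le\beta<\alpha_0$,
$$\|v_j(t)\|_{\beta,m}\le j^{-2}(P\delta)^j\Big(\frac{C_3P|t|}{\alpha_0-\beta}\Big)^{j-1}.$$
This is clear for $j=1$. For $j\ge2$, apply the inductive hypothesis at $\beta'=\beta+(\alpha_0-\beta)/j$, which costs a factor $(1-1/j)^{2-j}\le e$. The space $\mathcal A^m_{\beta'}$ is an algebra, and $\sum_ll^{-2}(j-l)^{-2}\le Cj^{-2}$. By Cauchy's estimate the derivative costs $j/(\alpha_0-\beta)$, while the time integral gains $1/(j-1)$. The claim follows if $C_3$ is large.

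When $C_3P^2\delta\tau\le(\alpha_0-\alpha)/2$, the series converges to a function of norm at most $2P\delta$. It solves (1.3) with $f=3(v^2)_x$, so $u+v$ solves (1.1). ∎

An analytic perturbation of size $\delta$ thus stays small up to times of order $\delta^{-1/3}|\log\delta|^{-4/3}$, however many solitons are present. Gronwall's inequality gives only times of order $|\log\delta|$.
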